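\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\muhat}{\hat{\mu}_N}

\title{Function-Specific Concentration for Markov Chains\\ Without Thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average of a function along a Markov chain can be accurate well before the chain has mixed. Rabinovich, Ramdas, Jordan and Wainwright quantified this effect by a Hoeffding bound that depends only on the mixing time of the function. Their proof thins the chain into subsequences, bounds a martingale moment-generating function on each, and recombines the pieces by convexity. We replace all three steps by one pointwise inequality, which shows that a single exponential moment never increases. The proof takes a few lines, needs neither Hoeffding's lemma nor the inequalities of Jensen and H\"older, and gives twice the exponent of the original theorem. We also show that the starting condition printed in that theorem is weaker than the one its proof uses, and is insufficient for very short runs. Our argument gives the bound for every sample size under the condition actually used, and for every starting distribution whenever the claimed probability of a deviation $\epsilon$ is at most $e^{-\epsilon}$.
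\end{abstract}

\section{Introduction}

Markov chain Monte Carlo estimates a stationary expectation by averaging along one trajectory. Most finite-sample guarantees for such an average involve the spectral gap or the total variation mixing time, and so are governed by the slowest function on the state space. The main result of Rabinovich et al.~\cite{RRJW}, their master Hoeffding bound, involves only the time $T$ that the function of interest needs to forget the starting state.

The obstacle to proving such a bound is that we control the mean of a sample only given the past $T$ steps earlier. The usual remedy is to look at every $T$-th sample. In this paper we keep all the samples together. At the scale relevant to a deviation $\epsilon$, the last $T$ samples change the exponential of the running sum by a factor of at most $e^{\epsilon}$. This weight is therefore almost known $T$ steps in advance, and a small negative drift pays for the difference.

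\subsection{Preliminaries}

Let $(X_n)_{n\ge0}$ be a Markov chain on $[d]=\{1,\dots,d\}$ with transition matrix $P$ and stationary distribution $\pi$. As in~\cite{RRJW}, we take it to be irreducible, aperiodic and reversible. Write $\pi_n$ for the law of $X_n$. Fix $f\colon[d]\to[0,1]$, and set
\[
\mu:=\E_\pi[f],\qquad \muhat:=\frac1N\sum_{n=1}^N f(X_n).
\]
The following two notions come from~\cite{RRJW}.

\begin{defn}[$f$-discrepancy]
For distributions $\nu,\nu'$ on $[d]$, let $d_f(\nu,\nu'):=|\E_\nu[f]-\E_{\nu'}[f]|$.
\end{defn}

\begin{defn}[$f$-mixing time]
For $\delta>0$, let
\[
T_f(\delta):=\min\Big\{n\ge1 \;\Big|\; \max_{i\in[d]}\big|(P^nf)(i)-\mu\big|\le\delta\Big\}.
\]
\end{defn}

Throughout, $\epsilon>0$ and $T:=T_f(\epsilon/2)$. The master Hoeffding bound~\cite[Theorem~1]{RRJW} is the inequality
\begin{equation}\label{eq:master}
\P\big[\muhat\ge\mu+\epsilon\big]\le\exp\Big\{-\frac{\epsilon^2N}{8T}\Big\},
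\end{equation}
asserted for $N\ge T$ and for a chain that starts close to equilibrium with respect to $f$.

The starting condition needs a comment. It is printed as $d_f(\pi_0,\pi)\le\epsilon/2$. The text before the theorem explains that its purpose is to keep the mean of every sample close to $\mu$, and the proof~\cite[Section~5.1.1]{RRJW} applies it to the first sample of every thinned subsequence. The condition used there is thus
\begin{equation}\label{eq:start}
d_f(\pi_n,\pi)\le\epsilon/2\qquad\text{for } 1\le n<T.
\end{equation}
The printed condition does not imply~\eqref{eq:start}, and we treat both readings below.

\subsection{Related work}\label{sec:related}

The proof in~\cite{RRJW} uses a device that Hoeffding~\cite[Section~5]{Hoe} applied to $m$-dependent sums and that Janson~\cite{Jan} extended to dependency graphs. The shortest version of this argument known to us has four steps:
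\begin{enumerate}
\item[(i)] split the time indices into residue classes modulo $T$;
\item[(ii)] bound the moment-generating function (MGF) of the whole sum by those of the classes, using Jensen's or H\"older's inequality;
\item[(iii)] bound the MGF of each class by successive conditioning and Hoeffding's lemma;
\item[(iv)] apply Markov's inequality and optimize the MGF parameter.
\end{enumerate}
With H\"older's inequality and the sharp form of Hoeffding's lemma, this argument covers sample sizes not divisible by $T$, and replaces the constant $8$ in~\eqref{eq:master} by $2$. Our constant is $4$. What we contribute is a more elementary proof, and we do not claim the best constant.

Thinning also underlies the total variation bound of Chung et al.~\cite{CLLM} and its recent derivation from product moments by Saks et al.~\cite{SSV}. Ab\'el\`es et al.~\cite[Lemma~7]{ACN} use it under a lagged conditional mean assumption very close to the one here. Kachaiev~\cite{Kac} gives a short proof of the sharp spectral Hoeffding inequality, which depends on the global gap and so does not yield~\eqref{eq:master}.

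Our approach has several precedents. Exponentiating a sum with negative drift is classical; see Hajek~\cite{Haj}. Rio~\cite[Chapter~2]{Rio} proves Hoeffding-type bounds for dependent sequences without blocks, by bounding moments one increment at a time. The closest idea comes from online learning with delayed feedback. There, instead of running interleaved copies of an algorithm~\cite{WO}, one can run a single copy and show that its exponential weights move little during the delay; see Cesa-Bianchi et al.~\cite{CGMM}, who trace the principle to Mesterharm. Duchi et al.~\cite{DAJJ} likewise exploit the stability of an optimization iterate over one mixing time. We apply this principle to the exponential weight in the Chernoff bound itself. We have not seen the resulting inequality~\eqref{eq:key} elsewhere. None of the works above is used in our proofs.

\subsection{Organization of the paper}

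Section~\ref{sec:main} states the concentration bound and determines when a starting condition is needed. Section~\ref{sec:proofs} contains the proofs, with the whole proof of the main theorem in Section~\ref{sec:proof-main}. Section~\ref{sec:discussion} compares the argument with thinning.

\section{Main results}\label{sec:main}

\subsection{Master Hoeffding bound}

\begin{thm}\label{thm:main}
Let $\epsilon>0$, $N\ge1$ and $T=T_f(\epsilon/2)$. Under the starting condition~\eqref{eq:start},
\begin{equation}\label{eq:main}
\P\big[\muhat\ge\mu+\epsilon\big]\le\exp\Big\{-\frac{\epsilon^2N}{4T}\Big\}.
\end{equation}
For an arbitrary starting distribution, the same bound holds with an extra factor $e^{\epsilon}$ on the right.
\end{thm}

The first statement contains~\eqref{eq:master}, with twice the exponent and no restriction on $N$. Condition~\eqref{eq:start} holds at stationarity. It also holds after a burn-in of $T$ steps from any distribution, which is the use proposed in~\cite{RRJW}, because each $\pi_n$ is then a mixture of rows of $P^T$. Replacing $f$ by $1-f$ gives the same bounds for the lower tail.

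The second statement shows that the starting condition can almost always be dropped.

\begin{cor}\label{cor:any}
For every starting distribution, the bound~\eqref{eq:master} holds when $N\ge 8T/\epsilon$, that is, whenever its right-hand side is at most $e^{-\epsilon}$. For all other $N$, it holds up to a factor $e^{\epsilon/2}$.
\end{cor}

\subsection{Lower bounds}

For shorter runs, the printed starting condition is not enough.

\begin{prop}\label{prop:lower}
For every $\epsilon\in(0,2/5]$, there are an irreducible, aperiodic, reversible chain on three states, a function $f$ with values in $[0,1]$, and a distribution $\pi_0$ such that $d_f(\pi_0,\pi)\le\epsilon/2$ and $T=2$, yet
\[
\P\big[\muhat\ge\mu+\epsilon\big]=1\qquad\text{whenever } T\le N\le\frac{2T}{5\epsilon}.
\]
\end{prop}

Read literally, then, Theorem~1 of~\cite{RRJW} is false for short runs. A condition such as~\eqref{eq:start} is needed to cover all $N\ge T$. Without it, the threshold in Corollary~\ref{cor:any} is optimal up to a constant factor.

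\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

We may assume $\mu+\epsilon\le1$, since otherwise the event is empty. Put $p:=\mu+\epsilon/2$, $q:=\mu+3\epsilon/4$ and $\lambda:=\epsilon/T$, so that $0<p<q<1$. Write $Y_n:=f(X_n)$ and $S_n:=Y_1+\dots+Y_n$, with $S_n:=0$ for $n\le0$. Define an exponential weight and its lagged version by
\[
Z_n:=e^{\lambda(S_n-qn)},\qquad L_n:=e^{\lambda(S_{n-T}-qn)}.
\]
Since $0\le\lambda(S_n-S_{n-T})\le\epsilon=4(q-p)\le\int_p^q\frac{du}{u(1-u)}$, exponentiating gives
\begin{equation}\label{eq:stable}
1\;\le\;\frac{Z_n}{L_n}\;\le\;\frac{q(1-p)}{p(1-q)}.
\end{equation}
Consequently, on every sample path and for every $n\ge1$,
\begin{equation}\label{eq:key}
Z_n-Z_{n-1}\;\le\;\lambda\,(Y_n-q)\,Z_n\;\le\;\frac{\lambda q}{p}\,(Y_n-p)\,L_n .
\end{equation}
The first inequality is $1-e^{-x}\le x$. For the second, note that $(y-q)Z_n\le\frac qp(y-p)L_n$ holds at $y=0$ and at $y=1$ by the two halves of~\eqref{eq:stable}, and hence for all $y\in[0,1]$.

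The right-hand side of~\eqref{eq:key} has nonpositive mean. Indeed, for $n\ge T$, the variable $L_n$ is a positive function of $X_0,\dots,X_{n-T}$, and
\[
\E[Y_n\mid X_0,\dots,X_{n-T}]=(P^Tf)(X_{n-T})\le p .
\]
For $n<T$, it is a positive constant, and $\E[Y_n]\le p$ by~\eqref{eq:start}. Thus $\E[Z_N]\le Z_0=1$, and~\eqref{eq:main} follows from Markov's inequality:
\[
\P\big[\muhat\ge\mu+\epsilon\big]=\P\big[Z_N\ge e^{\epsilon^2N/(4T)}\big]\le e^{-\epsilon^2N/(4T)}\,\E[Z_N].
\]

Without~\eqref{eq:start}, we still have $\E[Z_n]\le\E[Z_{n-1}]$ for $n\ge T$, while $Z_n\le e^{\lambda T}=e^{\epsilon}$ for $0\le n<T$. Hence $\E[Z_N]\le e^{\epsilon}$, which gives the second statement. \qed

\subsection{Proof of Corollary~\ref{cor:any}}

Let $r:=\epsilon^2N/(8T)$. By Theorem~\ref{thm:main}, the tail probability is at most $e^{\epsilon-2r}$. This is at most $e^{-r}$ when $r\ge\epsilon$, that is, when $N\ge8T/\epsilon$. For any $N$, a probability is at most its square root, which gives the bound $e^{\epsilon/2}e^{-r}$. \qed

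\subsection{Proof of Proposition~\ref{prop:lower}}

Let $a:=\epsilon/4$, start the chain at state $1$, and take
\[
P=\begin{pmatrix}0&1&0\\ a&0&1-a\\ 0&a&1-a\end{pmatrix},
\qquad
f=\begin{pmatrix}0\\1\\0\end{pmatrix}.
\]
This chain is irreducible and aperiodic, and it satisfies detailed balance with $\pi=(a^2,\,a,\,1-a)/(1+a^2)$. Hence $d_f(\pi_0,\pi)=\mu<\epsilon/4$. Moreover,
\[
Pf=(1,\;0,\;a)^{\top},\qquad P^2f=(0,\;2a-a^2,\;a-a^2)^{\top}.
\]
The first entry of $Pf$ exceeds $\mu+\epsilon/2$, whereas $\mu$ and all entries of $P^2f$ lie in $[0,\epsilon/2]$. Therefore $T=2$. Finally, $f(X_1)=1$ almost surely, so for $N\le4/(5\epsilon)$ we have $\muhat\ge1/N\ge5\epsilon/4>\mu+\epsilon$. \qed

\section{Discussion}\label{sec:discussion}

The function-specific Hoeffding bound follows from the fact that one sequence of numbers, $\E[Z_n]$, is nonincreasing. In terms of the outline in Section~\ref{sec:related}, steps (i) and (ii) disappear, together with any question of whether $T$ divides $N$. Step (iii) no longer needs Hoeffding's lemma, or any bound on the MGF of a sample, because the right-hand side of~\eqref{eq:key} is linear in $Y_n$ and the definition of $T_f$ applies to it directly. Of step (iv), only Markov's inequality remains. The analytic facts used are $1-e^{-x}\le x$ and $u(1-u)\le1/4$.

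The proof makes no use of reversibility or of the finiteness of the state space. It applies unchanged to any adapted sequence in $[0,1]$ with $\E[Y_n\mid\mathcal F_{n-T}]\le\mu+\epsilon/2$, where $\mathcal F_k$ is trivial for $k<0$. We leave open whether an equally short pointwise argument can recover the remaining factor of two in the exponent.

\begin{thebibliography}{99}

\bibitem{ACN}
B.~Ab\'el\`es, E.~Clerico and G.~Neu.
Generalization bounds for mixing processes via delayed online-to-PAC conversions.
arXiv:2406.12600, 2024.

\bibitem{CGMM}
N.~Cesa-Bianchi, C.~Gentile, Y.~Mansour and A.~Minora.
Delay and cooperation in nonstochastic bandits.
arXiv:1602.04741, 2016.

\bibitem{CLLM}
K.-M.~Chung, H.~Lam, Z.~Liu and M.~Mitzenmacher.
Chernoff--Hoeffding bounds for Markov chains: generalized and simplified.
arXiv:1201.0559, 2012.

\bibitem{DAJJ}
J.~C.~Duchi, A.~Agarwal, M.~Johansson and M.~I.~Jordan.
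Ergodic mirror descent.
\emph{SIAM Journal on Optimization}, 22:1549--1578, 2012.

\bibitem{Haj}
B.~Hajek.
Hitting-time and occupation-time bounds implied by drift analysis with applications.
\emph{Advances in Applied Probability}, 14:502--525, 1982.

\bibitem{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{Jan}
S.~Janson.
Large deviations for sums of partly dependent random variables.
\emph{Random Structures \& Algorithms}, 24:234--248, 2004.

\bibitem{Kac}
O.~Kachaiev.
A short operator proof of Hoeffding inequalities for Markov chains.
arXiv:2609.23098, 2026.

\bibitem{RRJW}
M.~Rabinovich, A.~Ramdas, M.~I.~Jordan and M.~J.~Wainwright.
Function-specific mixing times and concentration away from equilibrium.
arXiv:1605.02077, 2016. Statements and numbering refer to the arXiv text.

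\bibitem{Rio}
E.~Rio.
\emph{Asymptotic Theory of Weakly Dependent Random Processes}.
Springer, 2017.

\bibitem{SSV}
M.~Saks, A.~Srinivasan and R.~Valieva.
Concentration from product moments via an additional element of randomness.
arXiv:2608.04125, 2026.

\bibitem{WO}
M.~J.~Weinberger and E.~Ordentlich.
On delayed prediction of individual sequences.
\emph{IEEE Transactions on Information Theory}, 48:1959--1976, 2002.

\end{thebibliography}

\end{document}
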